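\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\setminus}
\DeclareMathOperator{\PG}{PG}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}
\title{Homogeneous affine geometries in $N$-free binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a simple binary matroid $N$. We show that every restriction of $\PG(n-1,2)$ with no induced copy of $N$ either contains, or is disjoint from, an affine geometry of dimension polynomial in $n$. The same argument proves the multicolour Erd\H{o}s--Hajnal property for binary affine geometries.
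\end{abstract}
\maketitle

\section{Introduction}

This paper shows that excluding any one induced restriction from a simple binary matroid forces an affine geometry of polynomial dimension that lies wholly inside or wholly outside the matroid. In a random $n$-dimensional matroid, the largest such geometry has dimension only $(1+o(1))\log_2 n$.

Nelson and Nomoto \cite{nn} proved that a triangle-free, $I_{1,t}$-free matroid is disjoint from a flat whose codimension is bounded in terms of $t$. This was a step towards a matroidal version of the Gy\'arf\'as--Sumner conjecture, due to Bonamy, Kardo\v{s}, Kelly, Nelson and Postle \cite{bkknp}. Bounded codimension is special to such exclusions: it already fails when a claw and a Fano plane are excluded \cite{bkknp}. The following conjecture of Chun, Douthitt, Ge, Huynh, Kroeker and Nelson predicts what survives when the excluded matroid is arbitrary. Call a set of points \emph{homogeneous} if it is contained in the ground set or is disjoint from it.

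\begin{conjecture}[\cite{chun}]\label{eh}
For every matroid $N$ there is $\delta>0$ such that every $N$-free matroid of sufficiently large dimension $n$ has a homogeneous flat of dimension at least $n^\delta$.
\end{conjecture}

This is the geometric counterpart of the Erd\H{o}s--Hajnal conjecture \cite{eh}. It is posed in \cite{chun} for all finite fields and any number of colours, and is proved there for binary triangles and some other small cases. Even when $N$ is a triangle, the known proof, due to Hunter and Pohoata \cite{hp}, needs the theorem of Kelley and Meka \cite{km}. We know of no earlier result of polynomial strength that applies to every $N$.

We use the conventions of \cite{nn}. A \emph{matroid} is a pair $M=(E,G)$, where $G=\PG(n-1,2)$ is identified with $\bF_2^n\del\{0\}$ and $E\subseteq G$. Its \emph{dimension} is $n$ and its \emph{complement} is $M^c=(G\del E,G)$. A \emph{flat} is a subspace with $0$ removed. We call $M$ \emph{$N$-free} if there is no flat $F$ with $(E\cap F,F)\cong N$. The matroid $I_{s,t}$ consists of $s$ independent points in a $t$-dimensional geometry. An \emph{affine geometry} is a flat with a hyperplane removed, and a \emph{coset} is any translate of a subspace, including the subspace itself. Our main result is the following.

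\begin{theorem}\label{main}
For every matroid $N$ there is $\delta>0$ such that every $N$-free matroid of sufficiently large dimension $n$ has a flat $F$ of dimension at least $n^\delta$, and a hyperplane $H$ of $F$, for which $F\del H$ is homogeneous.
\end{theorem}

This is best possible apart from the value of $\delta$. Let $t\ge3$, and let $E$ be the support of a random polynomial of degree at most $t-1$ with no constant term. Every $t$-dimensional flat meets $E$ in an even number of points, so every $t$-dimensional $N$ of odd size is excluded. The polynomial is constant on a given $m$-dimensional coset with probability at most $2^{-\binom{m}{t-1}}$, and there are at most $2^{n(m+1)}$ such cosets. Hence $\delta\le 1/(t-2)$ for these $N$.

Theorem~\ref{main} follows from a statement with any number of colours. Call $A\subseteq\bF_2^n$ \emph{$m$-blocking} if it meets every $m$-dimensional coset.

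\begin{theorem}\label{universal}
For every $t\ge1$ there is $C$ with the following property. Let $m\ge2$ and $n\ge m^C$, and for each $\lambda\in\bF_2^t$ let $A_\lambda\subseteq\bF_2^n$ be $m$-blocking. Then at least a $2^{-Cm}$-fraction of
\begin{enumerate}[\rm(i)]
\item the affine maps $\varphi\colon\bF_2^t\to\bF_2^n$ are injective with $\varphi(\lambda)\in A_\lambda$ for all $\lambda$;
\item the linear maps $\varphi\colon\bF_2^t\to\bF_2^n$ are injective with $\varphi(\lambda)\in A_\lambda$ for all $\lambda\ne0$.
\end{enumerate}
\end{theorem}

Part (i) is the full multicolour Erd\H{o}s--Hajnal property for binary affine geometries: a colouring of $\bF_2^n$ that avoids a fixed colouring of $\bF_2^t$ omits a colour on a coset of polynomial dimension. For instance, Cohen and Tal \cite{ct} showed that a Boolean function of bounded degree is constant on such a coset. By (i), this holds for every Boolean function that avoids some fixed affine restriction.

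We do not prove Conjecture~\ref{eh} itself, because our homogeneous coset need not pass through the origin. We do obtain three results about flats.

\begin{corollary}\label{layers}
For every $N$ there is $C$ such that, for all $\ell\ge1$ and $m\ge2$, every $N$-free matroid of dimension $n\ge m^{C^\ell}$ has flats $F_0\subseteq F$ with $\dim F_0\ge m$ and $\dim F=\dim F_0+\ell$, for which $F\del F_0$ is homogeneous. In particular, it has a homogeneous flat of dimension $\Omega_N(\log\log n)$.
\end{corollary}

\begin{corollary}\label{pair}
Let $1\le s\le3$ and $t\ge s$. If $M$ and $M^c$ are both $I_{s,t}$-free and have dimension $n$, then $M$ has a homogeneous flat of dimension $n^{\Omega_t(1)}$.
\end{corollary}

The third says that Conjecture~\ref{eh} holds up to a set of density $o(1)$. It is an analogue of R\"odl's theorem for graphs \cite{rodl}.

\begin{theorem}\label{approx}
For every $N$ there is $\delta>0$ such that, for every $\eps>0$, every $N$-free matroid $(E,G)$ of sufficiently large dimension $n$ has a flat $F$ of dimension at least $n^\delta$ with $|E\cap F|\le\eps|F|$ or $|F\del E|\le\eps|F|$.
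\end{theorem}

To prove Theorem~\ref{universal}, we show that blocking sets contain many cubes in almost every direction. If they do not, then for many directions $x$ one face of the cube is rare on a coset $T_x$ of small codimension. The equations of $T_x$ can be taken to be multiaffine in $x$. We can then pass to a subspace on which they are constant, and contradict the statement for cubes of one lower dimension.

Linearising large Fourier coefficients and then localising is the method of Gowers \cite{gowers}. The idea of transferring a one-sided density condition to intersections of translates was suggested by the treatment of upper densities in \cite{openai}. We transfer a \emph{lower} bound, which every large coset inherits. Dimension is therefore lost polynomially only a bounded number of times.

\section{Preliminaries}

Throughout, $V=\bF_2^n$ and logarithms have base $2$. The \emph{density} of $A$ in $X$ is $d_X(A)=|A\cap X|/|X|$. For nonempty $A\subseteq V$ put $\mu_A=1_A/d_V(A)$. We write
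\[f*g(y)=\bE_z f(z)g(z+y),\qquad \hat f(\xi)=\bE_z f(z)(-1)^{\xi\cdot z}.\]
The parameters $P$, $Q$, $p$ and $r$ are integers, and the letter $C$ may denote different integer constants in different statements.

Our key lemma is proved in the next section. What matters is that its conclusion does not depend on the density of $H$.

\begin{lemma}\label{key}
There is an absolute constant $C$ with the following property. Let $P\ge2$ and $\delta\ge2^{-P}$. Suppose that $U,U'\subseteq V$ have density at least $\delta$ in every coset of codimension at most $P^C$, and that $H\subseteq V$ has density at least $2^{-P}$. Then $\bE_{y\in H}\,1_U*1_{U'}(y)\ge\delta^2/200$.
\end{lemma}

We now list the results that we quote. The first is the density increment of Kelley and Meka, in a form due to Bloom and Sisask (see \cite[Section 3]{hp}).

\begin{theorem}[\cite{bs,km}]\label{km}
There is an absolute constant $C$ with the following property. Let $P\ge2$, and let $A,B\subseteq V$ have density at least $2^{-P}$. If $|\bE_{y\in B}\,\mu_A*\mu_A(y)-1|>1/2$, then $d_X(A)\ge(1+\frac1{128})d_V(A)$ for some coset $X$ of codimension at most $P^C$.
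\end{theorem}

Let $Y$ be a finite-dimensional binary vector space, and let $\phi\colon S\to Y$, where $S\subseteq V$. A \emph{quadruple} is an element of $S^4$ whose entries sum to zero. We say that $\phi$ \emph{respects} it if the four images also sum to zero. The next result is the standard consequence of applying the Balog--Szemer\'edi--Gowers theorem \cite{tv} and the polynomial Freiman--Ruzsa theorem \cite{ggmt} to the graph of $\phi$.

\begin{theorem}\label{pfr}
There is an absolute constant $C$ such that, if $0<\eta\le1/2$ and $\phi$ respects at least $\eta|V|^3$ quadruples, then $\phi$ agrees with an affine map at $\eta^C|V|$ or more points.
\end{theorem}

A \emph{fibre} of $V^e$ in direction $l$ is obtained by fixing every coordinate except the $l$-th. A map on $V^e$ is \emph{multiaffine} if it is affine on every fibre. A map on a subset of $V^e$ is a \emph{Freiman multihomomorphism} if it respects every quadruple that lies in a fibre.

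\begin{theorem}[\cite{m24,m26}]\label{multi}
For every $e\ge1$ there is $C$ with the following property. If $P\ge2$, the set $S\subseteq V^e$ has density at least $2^{-P}$, and $\phi\colon S\to Y$ is a Freiman multihomomorphism, then $\phi$ agrees with a multiaffine map $V^e\to Y$ at $2^{-P^C}|V|^e$ or more points.
\end{theorem}

Gowers and Mili\'cevi\'c \cite{gm} proved this over every prime field with a weaker bound. The quasipolynomial bound is Mili\'cevi\'c's, from \cite{m24} for $e=2$ and from the recent preprint \cite{m26} in general. We need only this statement about multihomomorphisms, and not the inverse theorem for uniformity norms in high characteristic. We use it as a black box and have not checked it independently. Theorem~\ref{main} depends on it for $e\le\dim(N)-2$, while Theorem~\ref{approx} does not use it.

A map from a binary vector space to $\mathbb R/\mathbb Z$ is a \emph{polynomial of degree at most $k$} if all its $(k+1)$-fold differences vanish. Identifying $\bF_2$ with $\frac12\mathbb Z/\mathbb Z$, this includes ordinary polynomials over $\bF_2$. The remaining two results are needed only for Theorem~\ref{approx}. The first follows from the inverse theorem of Tao and Ziegler for the Gowers norm $U^t$ by the usual energy increment.

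\begin{theorem}[\cite{tz}]\label{tz}
For all $t\ge2$ and $\eta>0$ there is $r$ with the following property. For every $A\subseteq V$ there are $r$ polynomials of degree less than $t$ such that, if $g(x)$ is the density of $A$ in their joint level set through $x$, then $\|1_A-g\|_{U^t}\le\eta$.
\end{theorem}

\begin{theorem}[\cite{gr}]\label{ramsey}
For all $c$ and $\ell$ there is $L=GR(c,\ell)$ such that every $c$-colouring of the points of $\PG(L-1,2)$ has a monochromatic $\ell$-dimensional flat.
\end{theorem}

\section{Spread sets}

A nonempty subset $A$ of a coset $X$ is \emph{$(r,\eps)$-spread in $X$} if $d_{X'}(A)\le(1+\eps)d_X(A)$ for every coset $X'\subseteq X$ of codimension at most $r$ in $X$. We first deduce a two-set form of Theorem~\ref{km}, following \cite{km}.

\begin{lemma}\label{two}
There is an absolute constant $C_0$ with the following property. If $P\ge2$, and $A,B\subseteq V$ have density at least $2^{-P}$ and are $(P^{C_0},\frac1{200})$-spread in $V$, then $\mu_A*\mu_B\ge1/4$ outside a set of density at most $2^{-P}$.
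\end{lemma}

\begin{proof}
Put $k=4P$ and $P'=k(P+1)+1\le P^5$. Let $f=\mu_A-1$ and $g=\mu_B-1$, so that $f*f=\mu_A*\mu_A-1$ and $f*g=\mu_A*\mu_B-1$. If $C_0$ is large enough, Theorem~\ref{km} shows that the sets $\{f*f>1/2\}$ and $\{f*f<-1/2\}$ each have density less than $2^{-P'}$. Since $|f*f|\le2^P$, we get
\[\bE(f*f)^k\le2^{-k}+2^{1-P'+Pk}=2^{1-k}.\]
The same bound holds for $g$. By Cauchy--Schwarz,
\[\bE(f*g)^k=\sum_{\xi_1+\dots+\xi_k=0}\ \prod_i\hat f(\xi_i)\hat g(\xi_i)\le\big(\bE(f*f)^k\,\bE(g*g)^k\big)^{1/2}\le2^{1-k}.\]
So $|f*g|>3/4$ on a set of density at most $2(2/3)^{4P}\le2^{-P}$.
\end{proof}

\begin{lemma}\label{pieces}
Let $P,r\ge1$, and let $A$ be a subset of a coset $X$ with density at least $2^{-P}$ in $X$. Then at least half of $A$ can be partitioned into sets $A_j$ such that each $A_j$ is $(r,\frac1{500})$-spread, with density at least $2^{-P-1}$, in a coset $X_j\subseteq X$ of codimension at most $500r(P+1)$ in $X$.
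\end{lemma}

\begin{proof}
Suppose that the part $A'$ not yet used is more than half of $A$. Starting from $X$, repeatedly pass to a coset of relative codimension at most $r$ in which the density of $A'$ grows by a factor greater than $1+\frac1{500}$. This stops after at most $500(P+1)$ steps, at a coset $X_j$. Take $A_j=A'\cap X_j$, and continue.
\end{proof}

The key lemma comes from covering a constant fraction of $U\times H$ by products of spread sets. Decompositions of this kind also appear in \cite{corners}.

\begin{proof}[Proof of Lemma~\ref{key}]
Put $\eps=\frac1{500}$, $r_0=(P+2)^{C_0}$, $r_1=500r_0(P+2)$ and $r_2=r_0+r_1$. Apply Lemma~\ref{pieces} to $U$ with $r=r_2$, obtaining pieces $U_j\subseteq X_j$.

Fix $j$. At least half of $H$ lies in translates of $X_j$ in which $H$ has density at least $2^{-P-1}$. Apply Lemma~\ref{pieces} in each of these translates with $r=r_0$. This gives disjoint sets $H_{jk}$ covering at least a quarter of $H$. Each $H_{jk}$ is $(r_0,\eps)$-spread, with density at least $2^{-P-2}$, in a coset $Y_{jk}$ of codimension at most $r_1$ in a translate of $X_j$.

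Fix $k$ as well, and partition $X_j$ into translates $X$ of $Y_{jk}$. Let $\sigma=d_{X_j}(U_j)$. The densities $d_X(U_j)$ have mean $\sigma$ and are at most $(1+\eps)\sigma$. So at least half of the translates satisfy $d_X(U_j)\ge(1-\eps)\sigma\ge2^{-P-2}$, and these contain at least a third of $U_j$. In each of them $U_j\cap X$ is $(r_0,\frac1{200})$-spread, because $r_0+r_1=r_2$ and $\frac{1+\eps}{1-\eps}<1+\frac1{200}$.

The resulting products $(U_j\cap X)\times H_{jk}$ are disjoint and cover at least $1/24$ of $U\times H$. Choose $(u,y)$ uniformly from one of them. By Lemma~\ref{two} with parameter $P+2$, the point $u+y$ takes all but a $\delta/2$-fraction of the values in the coset $Z=X+Y_{jk}$ with probability at least $1/(4|Z|)$ each. The codimension of $Z$ is at most $500r_2(P+1)+r_1\le P^C$ for a suitable $C$, so $d_Z(U')\ge\delta$. Thus $u+y\in U'$ with probability at least $\delta/8$. Summing over the products gives
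\[\bE_{y\in H}\,1_U*1_{U'}(y)\ge d_V(U)\cdot\tfrac1{24}\cdot\tfrac\delta8\ge\tfrac{\delta^2}{200}.\qedhere\]
\end{proof}

\section{The boxes}

A \emph{box} in $V^d$ is a set $a+W^d$, where $a\in V^d$ and $W$ is a subspace of $V$. We call $W$ its \emph{direction} and $\dim W$ its \emph{dimension}. It is essential that the same $W$ occurs in every coordinate.

\begin{lemma}\label{tile}
Let $d,k\ge1$ and $K\ge\max(2,d,k)$, and suppose that $n\ge K^{(5k)^k}$. Given at most $K$ polynomials of degree at most $k$ on $V^d$, there is a partition of $V^d$ into $K$-dimensional boxes on each of which they are all constant.
\end{lemma}

\begin{proof}
We show by induction on $j\le k$ that $n\ge K^{(5k)^j}$ suffices for polynomials of degree at most $j$. This is clear for $j=0$. Let $j\ge1$ and put $M=K^{(5k)^{j-1}}$.

The $j$-fold difference of each polynomial does not depend on the base point, and is additive in each of its $j$ increments. It is therefore a $j$-linear form $(V^d)^j\to\bF_2$. It suffices to find an $M$-dimensional subspace $W$ such that all these forms vanish on $(W^d)^j$. The polynomials then have degree at most $j-1$ on each coset of $W^d$, and induction applies there.

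Suppose that the forms vanish for some $W$ with $\dim W<M$, and let $w$ range over a complement of $W$. The space $(W+\langle w\rangle)^d$ is spanned by at most $dM$ vectors, each of which is constant or linear in $w$. So vanishing for $W+\langle w\rangle$ is a system of at most $K(dM)^j$ equations in $w$ of degree at most $j$, and $w=0$ is a solution. We have
\[jK(dM)^j\le M^{2j+2}<M^{5k}-M\le n-M.\]
The Chevalley--Warning theorem gives a nonzero solution, so $W$ can be enlarged.
\end{proof}

Given sets $A_\omega\subseteq V$ for $\omega\in\{0,1\}^e$, and given $x\in V^e$, write
\[U_x=\{z\in V: z+\omega\cdot x\in A_\omega\text{ for all }\omega\},\qquad\text{where }\omega\cdot x=\textstyle\sum_l\omega_lx_l.\]
The next lemma says that large Fourier coefficients of $U_x$ often move in a multiaffine way.

\begin{lemma}\label{linear}
For every $e\ge0$ there is $C$ with the following property. Let $Q\ge2$ and $0\le j\le Q$, and let $S\subseteq V^e$ have density at least $2^{-Q}$. Suppose that $\xi=(\xi_1,\dots,\xi_j)\colon S\to V^j$ satisfies $|\widehat{1_{U_x}}(\xi_i(x))|\ge2^{-Q}$ for all $i$ and all $x\in S$. Then $\xi$ agrees with a multiaffine map on a subset of $S$ of density at least $2^{-Q^C}$ in $V^e$.
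\end{lemma}

\begin{proof}
We may assume that $e,j\ge1$. For $y\in V^j$ put $\Psi(x,y)=\prod_i(1_{U_x}*1_{U_x})(y_i)$. For $x\in S$ we have
\[\bE_y\,\Psi(x,y)(-1)^{\xi(x)\cdot y}=\prod_i\widehat{1_{U_x}}(\xi_i(x))^2\ge\gamma,\qquad\text{where }\gamma=2^{-2Q^2}.\]

Fix a fibre in direction $l$, and identify it with $V$ through $u=x_l$. Separating the $\omega$ with $\omega_l=0$ from those with $\omega_l=1$ shows that, for fixed $y$, each factor of $\Psi$ has the form $g*g'(u)$ with $g$ and $g'$ taking values in $\{0,1\}$. The absolute values of its Fourier coefficients in $u$ therefore sum to at most $1$. This property is preserved by products, so it holds for $\Psi(\cdot,y)$.

Let $B\subseteq S$ be a subset of this fibre with density $\beta>0$ in it, and put $f_y(u)=1_B(u)(-1)^{\xi(u)\cdot y}$. Then
\[\beta\gamma\le\bE_y\bE_u\,\Psi(u,y)f_y(u)\le\bE_y\max_\zeta|\widehat{f_y}(\zeta)|,\]
and so $(\beta\gamma)^4\le\bE_y\sum_\zeta\widehat{f_y}(\zeta)^4$. The last expression is the number of quadruples in $B$ respected by $\xi$, divided by $|V|^3$. By Theorem~\ref{pfr}, the map $\xi$ agrees with an affine map on a subset of $B$ of density $(\beta\gamma)^{O(1)}$ in the fibre.

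We now shrink $S$ once for each direction $l=1,\dots,e$. If the current set has density $\sigma$, then it has density at least $\sigma/2$ in at least a $\sigma/2$-fraction of the fibres in direction $l$. In each of these fibres keep the subset just found, and discard all other points. After $e$ steps the remaining set has density $2^{-O_e(Q^2)}$, and $\xi$ is a Freiman multihomomorphism on it. Theorem~\ref{multi} completes the proof.
\end{proof}

\section{Proof of the Main Theorem}

For $m\ge1$, define $\delta_0=2^{-m}$ and $\delta_d=2^{-16}\delta_{d-1}^2$, so that $\delta_d=2^{16-2^d(m+16)}$. The following theorem contains most of the work.

\begin{theorem}\label{cubes}
For every $d\ge0$ there is $C_d\ge1$ with the following property. Let $p\ge\max(m,2)$ and $n\ge p^{C_d}$, and for each $\omega\in\{0,1\}^d$ let $A_\omega\subseteq V$ be $m$-blocking. Then
\[D(h):=\bE_z\prod_\omega1_{A_\omega}(z+\omega\cdot h)\ge\delta_d\]
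for all but at most a $2^{-p}$-fraction of $h\in V^d$.
\end{theorem}

\begin{proof}
We use induction on $d$. Partitioning $V$ into $m$-dimensional cosets shows that an $m$-blocking set has density at least $2^{-m}$, which is the case $d=0$.

Let $d=e+1$, and suppose that the conclusion fails. Write $h=(x,y)\in V^e\times V$. Define $U_x$ from the sets $A_{(\omega,0)}$ and $U'_x$ from the sets $A_{(\omega,1)}$, as in the previous section, so that
\[D(x,y)=1_{U_x}*1_{U'_x}(y).\]
Put $\delta=\delta_e/16$, and note that $\delta_d<\delta^2/200$. Let $P=\max(p+1,\log(1/\delta))$, and let $r=P^C$ with $C$ as in Lemma~\ref{key}.

For at least a $2^{-P}$-fraction of $x$, the set $\{y:D(x,y)<\delta_d\}$ has density at least $2^{-P}$. For each such $x$, Lemma~\ref{key} shows that $U_x$ or $U'_x$ has density less than $\delta$ in some coset of codimension at most $r$. By symmetry, we may assume that this holds for $U_x$ whenever $x$ lies in a set $S_0$ of density at least $2^{-P-1}$.

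\begin{claim}\label{forms}
There are $j\le r$, a vector $b\in\bF_2^j$, multiaffine maps $\Phi_1,\dots,\Phi_j\colon V^e\to V$, an integer $Q'\le p^{O_d(1)}$ and a set $S\subseteq V^e$ of density at least $2^{-Q'}$ such that, for each $x\in S$, the set
\[T_x=\{z:\Phi_i(x)\cdot z=b_i\text{ for all }i\}\]
is a coset of codimension exactly $j$ in which $U_x$ has density less than $2\delta$.
\end{claim}

\begin{subproof}
Fix $x\in S_0$, and let $U_x$ have density less than $\delta$ in $a+R^\perp$, where $\dim R\le r$. This density equals $\sum_{\xi\in R}\widehat{1_{U_x}}(\xi)(-1)^{\xi\cdot a}$. Call $\xi\in R$ \emph{large} if $|\widehat{1_{U_x}}(\xi)|\ge\delta2^{-r}$, and let $R_1$ be the span of the large elements. The terms outside $R_1$ contribute less than $\delta$ in absolute value, so $U_x$ has density less than $2\delta$ in $a+R_1^\perp$. Choose a basis $\xi_1(x),\dots,\xi_j(x)$ of $R_1$ consisting of large elements, and put $b_i=\xi_i(x)\cdot a$.

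There are fewer than $2^{r+1}$ possibilities for the pair $(j,b)$. So this pair is constant on a subset of $S_0$ of density at least $2^{-Q}$ in $V^e$, where $Q=P+r+2$. As $\delta2^{-r}\ge2^{-Q}$ and $Q\le p^{O_d(1)}$, Lemma~\ref{linear} gives the claim.
\end{subproof}

Put $p'=Q'+r+3$ and $K=\max(p'^{\,C_e},d)$. Since $K\le p^{O_d(1)}$, we can choose $C_d$ so that $n\ge K^{(5d)^d}$. The functions $(x,z)\mapsto\Phi_i(x)\cdot z$ are polynomials of degree at most $d$ on $V^d$. By Lemma~\ref{tile}, there is a partition of $V^d$ into $K$-dimensional boxes on which they are constant.

\begin{claim}\label{box}
Some box $(a+W^e)\times(z_0+W)$ of the partition satisfies $d_{z_0+W}(U_x)<\delta_e$ for more than a $2^{-p'}$-fraction of $x\in a+W^e$.
\end{claim}

\begin{subproof}
Let $Z=\{(x,z):x\in S,\ z\in T_x\}$. By \ref{forms}, this set has density at least $2^{3-p'}$, and less than a $2\delta$-fraction of its elements satisfy $z\in U_x$. The boxes in which $Z$ has density less than $2^{2-p'}$ contain at most half of $Z$. So there is a box $X=(a+W^e)\times(z_0+W)$ with $d_X(Z)\ge2^{2-p'}$ such that less than a $4\delta$-fraction of $Z\cap X$ satisfies $z\in U_x$.

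Since $X$ meets $Z$, we have $\Phi_i(x)\cdot z=b_i$ throughout $X$, for every $i$. Hence $Z\cap X=S'\times(z_0+W)$, where $S'=S\cap(a+W^e)$ has density at least $2^{2-p'}$ in $a+W^e$. By Markov's inequality, at least half of the elements $x\in S'$ satisfy $d_{z_0+W}(U_x)\le8\delta<\delta_e$.
\end{subproof}

For $\omega\in\{0,1\}^e$, let
\[A'_\omega=(A_{(\omega,0)}+z_0+\omega\cdot a)\cap W.\]
These sets are $m$-blocking in $W$. For $h'\in W^e$ we have
\[\bE_{w\in W}\prod_\omega1_{A'_\omega}(w+\omega\cdot h')=d_{z_0+W}(U_{a+h'}).\]
Since $p'\ge\max(m,2)$ and $\dim W\ge p'^{\,C_e}$, the inductive hypothesis says that this is at least $\delta_e$ for all but a $2^{-p'}$-fraction of $h'$. This contradicts \ref{box}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
For (i), write $\varphi(\lambda)=z+\lambda\cdot h$. By Theorem~\ref{cubes} with $d=t$ and $p=m$, at least a $\delta_t/2$-fraction of the affine maps take each $\lambda$ into $A_\lambda$.

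For (ii), let $\rho_d$ be the fraction of $h\in V^d$ such that $\lambda\cdot h\in A_\lambda$ for all nonzero $\lambda\in\bF_2^d$, where $\bF_2^d\subseteq\bF_2^t$ is spanned by the first $d$ coordinates. Then $\rho_0=1$. Suppose that $d<t$ and $\rho_d\ge2^{-O_t(m)}$. Apply Theorem~\ref{cubes} to the sets $A_{(\omega,1)}$, with $p=O_t(m)$ chosen so that $p\ge m$ and $2^{-p}\le\rho_d/2$. At least half of the tuples $h$ counted by $\rho_d$ have $D(h)\ge\delta_d$. Taking $h_{d+1}=z$ gives $\rho_{d+1}\ge\rho_d\delta_d/2$. By induction, $\rho_t\ge2^{-O_t(m)}$.

In both cases at most a $2^{t-n}$-fraction of all the maps fail to be injective. The theorem follows on taking $C$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N$ have dimension $t$, take $C$ from Theorem~\ref{universal}, and put $m=\lfloor n^{1/C}\rfloor$. Let $M=(E,G)$ be $N$-free. Set $A_\lambda=E$ if $\lambda$ lies in the ground set of $N$, and $A_\lambda=G\del E$ otherwise. A map as in Theorem~\ref{universal}(ii) would give an induced copy of $N$. So one of $E$ and $G\del E$ is disjoint from some $m$-dimensional coset $X$.

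If $0\notin X$, let $F$ be the flat spanned by $X$ and let $H=F\del X$. If $0\in X$, let $F=X\del\{0\}$ and let $H$ be any hyperplane of $F$. In both cases $F\del H$ is homogeneous and $\dim F\ge m$, so $\delta=1/(2C)$ suffices.
\end{proof}

\section{Homogeneous flats}

\begin{proof}[Proof of Corollary~\ref{layers}]
The last proof gives a constant $C'$ with the following property. For each $m'\ge2$, every subspace of dimension at least $m'^{\,C'}$ contains a homogeneous coset $a+W$ with $a\notin W$ and $\dim W\ge m'$.

Take $C=C'^{\,2}$ and apply this $2\ell$ times. We obtain subspaces $V=V_0\supseteq\dots\supseteq V_{2\ell}$ with $\dim V_{2\ell}\ge m$, and vectors $a_j\in V_{j-1}\del V_j$ such that each $a_j+V_j$ is homogeneous. There is a set $J$ of $\ell$ indices for which these cosets all lie in $E$ or all avoid $E$. Let $F_0=V_{2\ell}\del\{0\}$, and let $F$ be spanned by $F_0$ and the $a_j$ with $j\in J$. Each point of $F\del F_0$ lies in $a_j+V_j$, where $j$ is the least index such that $a_j$ occurs in its expansion. So $F\del F_0$ is homogeneous. It contains the $\ell$-dimensional flat spanned by these $a_j$, and taking $m=2$ gives the last assertion.
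\end{proof}

\begin{proof}[Proof of Corollary~\ref{pair}]
Apply Corollary~\ref{layers} with $N=I_{s,t}$ and $\ell=t$, so that $\dim F_0=n^{\Omega_t(1)}$. Replacing $M$ by $M^c$ if necessary, we may assume that $F\del F_0$ avoids $E$. A copy of $I_{s,s}$ in $F_0$ would extend to a copy of $I_{s,t}$ in $F$, so $(E\cap F_0,F_0)$ is $I_{s,s}$-free. In particular, it is claw-free, that is, $I_{3,3}$-free.

It remains to recall why Conjecture~\ref{eh} holds for the claw. By \cite{claw}, a claw-free matroid is a lift-join of PG-sums, even-plane matroids and complements of triangle-free matroids. Moreover, the largest dimension of a flat inside the ground set is additive under lift-joins, as is the largest dimension of a flat outside it. A factor of dimension $n_i$ has a homogeneous flat of dimension $\Omega(n_i^{1/7})$. This is immediate for PG-sums, and is proved in \cite{bkknp} and \cite{hp} for the other two classes. Since $\sum n_i^{1/7}\ge(\sum n_i)^{1/7}$, the result follows.
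\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Enlarging $N$ if necessary, we may assume that $t=\dim N\ge2$, and also that $\eps<1$. Put $A_1=E$ and $A_2=G\del E$. For nonzero $x\in\bF_2^t$, let $i(x)=1$ if $x$ lies in the ground set of $N$, and $i(x)=2$ otherwise. Choose $\ell\ge t$ with $2^{-\ell}\le\eps/4$, and set
\[L=GR(3,\ell),\qquad\alpha=2^{-L-5}\eps,\qquad\eta=2^{-tL-t-2}\alpha^{2^t},\qquad\delta=\tfrac12(5t)^{-t}.\]
Apply Theorem~\ref{tz} to $A_1$ and $A_2$, obtaining functions $g_1,g_2$ and boundedly many polynomials $R$. For large $n$, Lemma~\ref{tile} partitions $V^L$ into boxes of dimension $\lfloor n^{2\delta}\rfloor\ge n^\delta$ on which all the functions $v\mapsto R(\lambda\cdot v)$, for $\lambda\in\bF_2^L$, are constant. Choose $v\in V^L$ uniformly, and let $W$ be the direction of its box.

\begin{claim}\label{nocopy}
With probability at least $3/4$, there is no linear injection $\varphi\colon\bF_2^t\to\bF_2^L$ with $g_{i(x)}(\varphi(x)\cdot v)\ge\alpha$ for all $x\ne0$.
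\end{claim}

\begin{subproof}
The forms $h\mapsto x\cdot h$ on $V^t$, for $x\ne0$, have Cauchy--Schwarz complexity at most $t-1$. Indeed, given $x$, choose a basis $u_1,\dots,u_t$ of $\bF_2^t$ with $x\cdot u_j=1$ for all $j$. Every other nonzero vector is orthogonal to some $u_j$. The generalised von Neumann inequality therefore shows that replacing one factor $1_{A_i}$ by $g_i$ changes $\bE_h\prod_{x\ne0}1_{A_{i(x)}}(x\cdot h)$ by at most $\eta$, and likewise for each subsequent replacement. This average is zero, since $0\notin A_1\cup A_2$ and $M$ is $N$-free.

Hence $\bE_v\prod_{x\neq0} g_{i(x)}(\varphi(x)\cdot v)\le2^t\eta$ for each $\varphi$. Now use Markov's inequality and sum over the at most $2^{tL}$ choices of $\varphi$.
\end{subproof}

\begin{claim}\label{rare}
With probability at least $3/4$, we have $d_{\lambda\cdot v+W}(A_i)\le\eps/4$ whenever $\lambda\ne0$ and $g_i(\lambda\cdot v)<\alpha$.
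\end{claim}

\begin{subproof}
Fix $i$ and $\lambda$, and let $\chi(v)$ indicate the event $g_i(\lambda\cdot v)<\alpha$. Since $\chi$ is constant on boxes,
\[\bE\,\chi(v)\,d_{\lambda\cdot v+W}(A_i)=\bE\,\chi(v)1_{A_i}(\lambda\cdot v)=\bE\,\chi(v)g_i(\lambda\cdot v)\le\alpha.\]
So this pair fails with probability at most $4\alpha/\eps=2^{-L-3}$, and there are fewer than $2^{L+1}$ pairs.
\end{subproof}

Fix $v$ satisfying both claims. Give each nonzero $\lambda\in\bF_2^L$ a colour $i\in\{1,2\}$ with $g_i(\lambda\cdot v)<\alpha$ if there is one, and colour $0$ otherwise. By Theorem~\ref{ramsey}, there is an $\ell$-dimensional subspace $\Lambda$ whose nonzero vectors all have the same colour $i$. By \ref{nocopy} we have $i\ne0$.

Let $U=W+\{\lambda\cdot v:\lambda\in\Lambda\}$. If $\lambda\in\Lambda$ and $w\in W$ are uniform, then $\lambda\cdot v+w$ is uniform in $U$. So \ref{rare} gives $d_U(A_i)\le\eps/4+2^{-\ell}\le\eps/2$. The flat $F=U\del\{0\}$ is as required.
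\end{proof}

\end{document}
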